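# Finite conjugacy classes in 3-manifold groups and Seifert fibrations: a short proof

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** De la Harpe and Préaux proved that a compact 3-manifold whose fundamental group is infinite and has a finite conjugacy class other than $\{1\}$ is essentially a Seifert manifold. We give a short proof of their theorem which treats orientable and non-orientable manifolds together. An elementary argument on finite groups of rotations produces an infinite cyclic normal subgroup, and the Seifert fibre space theorem then applies directly.

**RÉSUMÉ.** Nous donnons une preuve courte du théorème de de la Harpe et Préaux sur les classes de conjugaison finies des groupes de 3-variétés, orientables ou non. Un argument élémentaire sur les groupes finis de rotations fournit un sous-groupe normal cyclique infini, auquel s'applique le théorème des fibrés de Seifert.

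I. Introduction.
II. Reminders on 3-manifolds, the Kneser decomposition, and a theorem of Epstein.
III. Reminders on Seifert manifolds and the Seifert fibre space theorem.
IV. Groups which are not icc.
V. The main theorem for orientable and non-orientable manifolds.
VI. Poincaré duality groups of dimension three.

## I. Introduction

A group is *icc* if it is infinite and $\{1\}$ is its only finite conjugacy class. The notion comes from operator algebras: the icc groups are exactly those whose von Neumann algebra is a factor of type $II_1$ [MuvN–43, Lemma 5.3.4]. Among compact surfaces with infinite fundamental group, the property fails only for those foliated by circles. The subject of this note is the three-dimensional counterpart of this fact, established in [HaPr–07].

**Theorem (de la Harpe–Préaux).** *Let $M$ be a compact connected 3-manifold whose fundamental group $\Gamma$ is infinite and not icc. Then $\Gamma$ (if $M$ is orientable), or a subgroup of index 2 of $\Gamma$ (if $M$ is not), is the fundamental group of a Seifert manifold.*

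We prove it in its complete form, Theorem 7 below, which also describes $M$ itself. That form covers Theorems 12, 13 and 19 and Propositions 17 and 18 of [HaPr–07], in the numbering of the 2005 preprint.

When the finite class is $\{a\}$ or $\{a,a^{-1}\}$, with $a$ of infinite order, the statement for irreducible manifolds is the Seifert fibre space theorem. Like de la Harpe and Préaux, we take that theorem as known. The problem is to pass from an arbitrary finite class to a class of this special kind.

The original proof starts from an abelian normal subgroup of rank at most 3. In rank 2 it identifies the manifold, using the Hempel–Jaco theorem, a study of $I$-bundles and torus bundles, and a theorem of Jaco and Shalen on finite covers. Non-orientable manifolds require a second argument, involving amalgams, HNN extensions, splittings along projective planes, and results of Swarup and Tollefson.

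Other approaches are known for orientable manifolds. Préaux [Prea–05] treats Haken manifolds by fibring a finite cover and quoting the theorem that the Seifert property descends from finite covers. Friedl [Frie–12] treats irreducible manifolds with empty or toroidal boundary, using geometrization and an analysis of centralizers in the JSJ graph of groups. The closed case is also recorded in [KoNe–13, Theorem 8].

Here all these tools are replaced by one elementary statement about groups, Proposition 5. It uses the transfer and the list of finite subgroups of $SO(3)$. To apply it we need only the prime decomposition, the sphere theorem and, for one degenerate non-orientable case, a theorem of Epstein from 1961.

Several ideas are borrowed. The division according to the rank of an abelian normal subgroup, the reduction to prime manifolds, and the appeal to Epstein's theorem come from [HaPr–07]. Lemmas 1 to 4 are standard. The rank 3 case of Proposition 5 is a version of the classical fact that the holonomy of a closed flat 3-manifold preserves a line; see [Scot–83, §4], which is quoted at the same point of the original proof. The simplification has two sources: rank 2 is settled by a few lines of algebra, and the cyclic subgroup is found to be normal in the whole group, even when orientation-reversing torsion is present.

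## II. Reminders on 3-manifolds, the Kneser decomposition, and a theorem of Epstein

A *3-manifold* is compact, connected and piecewise linear, and may have boundary. For a 3-manifold $M$ we write $\Gamma=\pi_1(M)$. The orientation-preserving loops form a subgroup $\Gamma^+$ of index at most 2, which is the fundamental group of an orientable cover $M^+$. A free product is *non-trivial* if it has at least two factors different from $1$. We write $D_\infty=\mathbb Z/2*\mathbb Z/2$ for the infinite dihedral group.

The manifold $M$ is *irreducible* if every embedded 2-sphere bounds a ball. It is *$\mathbb P^2$-irreducible* if in addition it contains no two-sided projective plane.

By Kneser's theorem, $M$ is a connected sum of prime manifolds, each of which is irreducible or is an $\mathbb S^2$-bundle over the circle [Hemp–76, Chapter 3]. Discarding the simply connected summands gives the *Poincaré associate* $\mathcal P(M)$. It has fundamental group $\Gamma$, and it is orientable if and only if $M$ is. If $M$ is irreducible and $\Gamma\ne1$, then $\mathcal P(M)=M$. By van Kampen's theorem:

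$(*)$ *If $\Gamma$ is infinite and is not a non-trivial free product, then $\mathcal P(M)$ is irreducible or is an $\mathbb S^2$-bundle over the circle.*

**1. Lemma.** *Let $G$ be the fundamental group of an orientable 3-manifold. Assume that $G$ is infinite and is not a non-trivial free product. Then $G$ is torsion-free, and every subgroup of $G$ isomorphic to $\mathbb Z^3$ has finite index.*

*Proof.* This is clear if $G\cong\mathbb Z$. Otherwise, by $(*)$, we have $G=\pi_1(N)$ with $N$ orientable and irreducible. The sphere theorem [Hemp–76, Chapter 4] gives $\pi_2(N)=0$. The universal cover of $N$ is non-compact, so its homology vanishes in degrees at least 3, and it is contractible by the theorems of Hurewicz and Whitehead. Thus $N$ is a finite-dimensional $K(G,1)$, and $G$ is torsion-free.

A cover of $N$ with group $\mathbb Z^3$ is homotopy equivalent to the 3-torus. Its third homology is non-zero, so it is compact and has finitely many sheets. $\square$

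**Theorem (Epstein** [Epst–61]; see [Hemp–76, Theorem 9.12]**).** *If the fundamental group of a 3-manifold contains $\mathbb Z\times\mathbb Z/2$, then the manifold has a connected summand with fundamental group $\mathbb Z\times\mathbb Z/2$.*

## III. Reminders on Seifert manifolds and the Seifert fibre space theorem

A *Seifert manifold* is a 3-manifold foliated by circles, the foliation being locally modelled on fibred solid tori or fibred solid Klein bottles. If its fundamental group is infinite, a regular fibre generates an infinite cyclic normal subgroup [Scot–83, Lemma 3.2]. The two $\mathbb S^2$-bundles over the circle are Seifert manifolds. So is $\mathbb P^3\,\sharp\,\mathbb P^3$, which is orientable and has group $D_\infty$.

The involution $(z,w)\mapsto(\bar z,-w)$ of $\mathbb S^1\times\mathbb D^2\subset\mathbb C^2$ has two fixed points. Remove small invariant open balls around them, and call the quotient $\mathbb P$. This non-orientable manifold is the boundary connected sum of two copies of $\mathbb P^2\times I$, and its group is $D_\infty$. Its boundary consists of two projective planes and a Klein bottle. We fibre the Klein bottle by the images of the circles $\mathbb S^1\times\{w\}$, $|w|=1$.

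Following Heil and Whitten, a non-orientable 3-manifold is a *Seifert manifold modulo $\mathbb P$* if it can be cut along disjoint two-sided Klein bottles (possibly none) into Seifert manifolds and copies of $\mathbb P$, with fibrations that match along the bottles.

**2. Lemma.** *Let $M$ be a Seifert manifold modulo $\mathbb P$.*

*(i) The group $\Gamma^+$ is the fundamental group of an orientable Seifert manifold.*

*(ii) If $M$ is $\mathbb P^2$-irreducible, or if $\Gamma$ has no element of order 2, then $M$ is a Seifert manifold.*

*Proof.* (i) Lift the decomposition to $M^+$ and fill the boundary spheres with balls. The Seifert pieces lift to Seifert manifolds. Each copy of $\mathbb P$ gives a solid torus, fibred by the circles $\mathbb S^1\times\{w\}$. These fibrations match.

(ii) A copy of $\mathbb P$ contains a two-sided projective plane. Such a plane carries a loop which reverses the orientation of $M$ and whose square is null-homotopic. So under either hypothesis no copy of $\mathbb P$ occurs. $\square$

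A *fake $\mathbb P^2\times I$* is a 3-manifold bounded by two projective planes which is homotopy equivalent, but not homeomorphic, to $\mathbb P^2\times I$.

**Seifert fibre space theorem.** *Let $M$ be an irreducible 3-manifold whose fundamental group has an infinite cyclic normal subgroup.*

*(a) If $M$ is orientable, it is a Seifert manifold.*

*(b) If $M$ is non-orientable and contains no fake $\mathbb P^2\times I$, it is a Seifert manifold modulo $\mathbb P$.*

Part (a) was completed by Gabai [Gaba–92] and by Casson and Jungreis [CaJu–94], after work of Waldhausen, Gordon–Heil, Jaco–Shalen, Scott, Mess and Tukia. Part (b) is contained in [HeWh–94, Theorem 1]. For the history, see [Prea–12].

*Remark.* Since Perelman's proof of the Poincaré conjecture, it is known that no fake $\mathbb P^2\times I$ exists [Prea–12, §2.4]. The hypothesis excluding them can therefore be deleted here and in Theorem 7. We keep it, as [HaPr–07] does, to make clear that nothing else depends on Perelman's work.

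## IV. Groups which are not icc

**3. Lemma.** *A non-trivial free product $G_1*G_2$ contains an element of infinite order. It is icc unless both factors have order 2.*

*Proof.* The product of a non-trivial element of $G_1$ and a non-trivial element of $G_2$ has infinite order.

Assume that $|G_1|\ge3$ and that there is a finite conjugacy class other than $\{1\}$. Choose in it a reduced word $x$ of maximal length. If the first and last letters of $x$ lie in the same factor, conjugating by a letter of the other factor lengthens $x$. Otherwise, after replacing the class by its inverse if necessary, $x$ begins with some $u\in G_1$ and ends in $G_2$. Then $cxc^{-1}$ is longer than $x$ for any $c\in G_1\setminus\{1,u^{-1}\}$. Both cases contradict maximality. $\square$

For a group $\Gamma$, let $\Delta(\Gamma)$ be the union of the finite conjugacy classes. An element lies in $\Delta(\Gamma)$ exactly when it centralizes a subgroup of finite index. Hence $\Delta(\Gamma)$ is a normal subgroup.

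**4. Lemma** (B. H. Neumann [Neum–51])**.** *Every torsion-free subgroup of $\Delta(\Gamma)$ is abelian.*

*Proof.* Let $H$ be generated by two elements of such a subgroup. The centre $Z$ of $H$ is the intersection of their centralizers in $H$, so it has finite index $n$. The transfer homomorphism $H\to Z$ is $h\mapsto h^n$ [Robi–96, 10.1.3]. It is injective because $H$ is torsion-free, so $H$ is abelian. $\square$

**5. Proposition.** *Let $\Gamma$ be a group and $G$ a torsion-free subgroup of index at most 2. Assume that every subgroup of $G$ isomorphic to $\mathbb Z^3$ has finite index, and that $A=G\cap\Delta(\Gamma)$ is not trivial. Then $\Gamma$ has an infinite cyclic normal subgroup.*

*Proof.* Note that $G$ is normal in $\Gamma$ and contains all squares. The group $A$ is normal in $\Gamma$, torsion-free, and abelian by Lemma 4. Its rank is at most 3, since $\mathbb Z^4$ contains a copy of $\mathbb Z^3$ of infinite index.

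View $A$ as a subgroup of $V=A\otimes\mathbb Q$, and choose a basis of $V$ in $A$. Let $F\subset GL(V)$ be the image of $\Gamma$ acting by conjugation. Each basis vector has a finite orbit, so $F$ is finite. Fix an $F$-invariant scalar product on $V\otimes\mathbb R$.

It suffices to find an $F$-invariant line in $V$. Indeed, $F$ acts on such a line by $\pm1$, so any non-zero element of $A$ on it generates an infinite cyclic normal subgroup of $\Gamma$.

*First case: $\dim V=1$.* The line is $V$.

*Second case: $\dim V=2$.* We claim that $f^2=1$ for all $f\in F$. Suppose that $\gamma\in\Gamma$ acts as $f$, with $f^2\neq1$. Then $f^2$ is a non-trivial rotation of the plane and fixes no non-zero vector. Since $\gamma^2$ commutes with every power of $\gamma$, we get
$$\langle\gamma\rangle\cap A=1 .$$
As $\gamma^2$ is a non-trivial element of $G$, the element $\delta=\gamma^{2|F|}$ lies in $G$ and has infinite order. It also centralizes $A$. So $\delta$ and the two basis vectors generate a copy of $\mathbb Z^3$ in $G$. This subgroup has finite index and is centralized by $\delta$. Hence $\delta\in A$, a contradiction.

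By the claim, the elements of $F$ commute and are diagonalizable over $\mathbb Q$. They therefore have a common eigenvector in $V$.

*Third case: $\dim V=3$.* Now $A$ contains $\mathbb Z^3$, so it has finite index in $\Gamma$. The set
$$R=\{\det(f)\,f \;:\; f\in F\}$$
is a finite group of rotations. It preserves $A$ and has the same invariant lines as $F$. A finite subgroup of $SO(3)$ is cyclic, or dihedral (the Klein four-group included), or contains the rotation group $T$ of a regular tetrahedron.

If $R=1$, every line is invariant. If $R\ne1$ is cyclic or dihedral, it has a normal subgroup $\langle r\rangle\neq1$, and the axis $\ker(r-1)\subset V$ is an invariant line.

It remains to exclude $T\subset R$. Let $\rho\in T$ have order 3. One of $\pm\rho$ lies in $F$, so $\rho=(\pm\rho)^4$ is induced by an element $\gamma$ of $G$. The element $a=\gamma^3$ is non-trivial, and it lies in $A$ because it centralizes $A$. Since it commutes with $\gamma$, it is a non-zero vector on the axis of $\rho$. Its $T$-orbit is therefore the vertex set
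$$\{a,\ b,\ \rho b,\ \rho^2b\}\subset A$$
of a regular tetrahedron centred at the origin. In the group $G$ we have
$$(b\gamma)^3=b\cdot\gamma b\gamma^{-1}\cdot\gamma^2b\gamma^{-2}\cdot\gamma^3 .$$
Written additively, the right-hand side is $b+\rho b+\rho^2b+a$. This is the sum of the four vertices, which is zero. So $(b\gamma)^3=1$, whereas $b\gamma\ne1$ because it acts as $\rho$. This is impossible, since $G$ is torsion-free. $\square$

## V. The main theorem for orientable and non-orientable manifolds

The first statement does not use §III.

**6. Proposition.** *If the fundamental group $\Gamma$ of a 3-manifold is infinite and not icc, it has an infinite cyclic normal subgroup.*

*Proof.* Put $G=\Gamma^+$ and $\Delta=\Delta(\Gamma)\neq1$.

We first check that $G\cap\Delta\ne1$. Otherwise $\Delta$ is a normal subgroup of order 2, hence central. By Lemma 1 or Lemma 3, the group $G$ has an element of infinite order, so $\Gamma$ contains $\mathbb Z\times\mathbb Z/2$. Epstein's theorem gives $\Gamma\cong(\mathbb Z\times\mathbb Z/2)*H$ for some group $H$, and Lemma 3 forces $H=1$. Then $\Gamma$ is abelian and $\Delta=\Gamma$, a contradiction.

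In particular $G$ is not icc. If $G$ is a non-trivial free product, then $G\cong D_\infty$ by Lemma 3. Its infinite cyclic subgroup of index 2 is characteristic, hence normal in $\Gamma$. If $G$ is not a non-trivial free product, Lemma 1 shows that Proposition 5 applies. $\square$

**7. Theorem.** *Let $M$ be a 3-manifold with infinite fundamental group $\Gamma$. The following are equivalent:*

*(i) $\Gamma$ is not icc;*

*(ii) $\Gamma$ has an infinite cyclic normal subgroup;*

*(iii) $\Gamma^+$ is the fundamental group of an orientable Seifert manifold.*

*Assume moreover that $M$ contains no fake $\mathbb P^2\times I$. Then these properties are equivalent to:*

*(iv) $\Gamma$ is the fundamental group of an orientable Seifert manifold if $M$ is orientable, and of a Seifert manifold modulo $\mathbb P$ if $M$ is not.*

*If in addition $M$ is irreducible or $\Gamma\not\cong D_\infty$, they are also equivalent to:*

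*(v) $\mathcal P(M)$ is a Seifert manifold if $M$ is orientable, and a Seifert manifold modulo $\mathbb P$ if $M$ is not.*

*Finally, if $M$ is $\mathbb P^2$-irreducible, or if $\Gamma$ has no element of order 2, the words "modulo $\mathbb P$" may be deleted from (iv) and (v).*

*Remark.* If $M$ is orientable or $\mathbb P^2$-irreducible, or if $\Gamma$ has no element of order 2, then $M$ contains no two-sided projective plane. In these cases the absence of a fake $\mathbb P^2\times I$ is clear without the Poincaré conjecture.

*Proof.* Suppose that a subgroup of finite index in $\Gamma$ has an infinite cyclic normal subgroup $\langle a\rangle$. Then the centralizer of $a$ has finite index, so $\Gamma$ is not icc. This applies whenever a subgroup of finite index is the group of a Seifert manifold. With Lemma 2(i), it shows that each of (ii)–(v) implies (i), with or without the words "modulo $\mathbb P$".

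Proposition 6 shows that (i) implies (ii). Assume from now on that (i) and (ii) hold.

*Proof of (v).* If $M$ is irreducible, then $\mathcal P(M)=M$, and (v) is the Seifert fibre space theorem. If $\Gamma\not\cong D_\infty$, then $\Gamma$ is not a non-trivial free product, by Lemma 3. By $(*)$, either $\mathcal P(M)$ is an $\mathbb S^2$-bundle over the circle, hence a Seifert manifold, or it is irreducible. In the latter case it contains no fake $\mathbb P^2\times I$, since the discarded summands could be attached away from one, which would then lie in $M$. So the Seifert fibre space theorem applies to $\mathcal P(M)$.

*Proof of (iv).* If $\Gamma\not\cong D_\infty$, this follows from (v). If $\Gamma\cong D_\infty$, take $\mathbb P^3\,\sharp\,\mathbb P^3$ in the orientable case and $\mathbb P$ in the other.

*Proof of (iii).* An infinite cyclic normal subgroup of $\Gamma$ meets $\Gamma^+$ in an infinite cyclic normal subgroup. So the orientable manifold $M^+$ satisfies (ii), and therefore (iv).

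Under either hypothesis of the last assertion, $M$ is irreducible or $\Gamma\not\cong D_\infty$, so (v) holds. Lemma 2(ii) then shows that $\mathcal P(M)$ is a Seifert manifold. $\square$

## VI. Poincaré duality groups of dimension three

Proposition 5 also gives Proposition 23 of [HaPr–07], with no further case analysis.

**8. Corollary.** *A Poincaré duality group $\Gamma$ of dimension three fails to be icc if and only if it is the fundamental group of a closed Seifert manifold.*

*Proof.* The group $\Gamma$ is infinite and torsion-free. Its subgroups of infinite index have cohomological dimension at most 2 [Stre–77], so none of them is isomorphic to $\mathbb Z^3$. If $\Gamma$ is not icc, Proposition 5 with $G=\Gamma$ gives an infinite cyclic normal subgroup. By [Bowd–04, Corollary 0.5], a Poincaré duality group of dimension three with such a subgroup is the group of a closed Seifert manifold. Conversely, a regular fibre gives a finite conjugacy class other than $\{1\}$. $\square$

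## References

[Bowd–04] B. H. Bowditch, *Planar groups and the Seifert conjecture*, J. reine angew. Math. 576 (2004), 11–62.

[CaJu–94] A. Casson and D. Jungreis, *Convergence groups and Seifert fibered 3-manifolds*, Invent. Math. 118 (1994), 441–456.

[Epst–61] D. B. A. Epstein, *Projective planes in 3-manifolds*, Proc. London Math. Soc. (3) 11 (1961), 469–484.

[Frie–12] S. Friedl, *Centralizers in 3-manifold groups*, arXiv:1205.2386.

[Gaba–92] D. Gabai, *Convergence groups are Fuchsian groups*, Ann. of Math. 136 (1992), 447–510.

[HaPr–07] P. de la Harpe and J.-P. Préaux, *Groupes fondamentaux des variétés de dimension 3 et algèbres d'opérateurs*, Ann. Fac. Sci. Toulouse Math. (6) 16 (2007), 561–589; arXiv:math/0509449.

[Hemp–76] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, Princeton University Press, 1976.

[HeWh–94] W. Heil and W. Whitten, *The Seifert fiber space conjecture and torus theorem for nonorientable 3-manifolds*, Canad. Math. Bull. 37 (1994), 482–489.

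[KoNe–13] D. Kotschick and C. Neofytidis, *On three-manifolds dominated by circle bundles*, Math. Z. 274 (2013), 21–32; arXiv:1202.6302.

[MuvN–43] F. J. Murray and J. von Neumann, *On rings of operators IV*, Ann. of Math. 44 (1943), 716–808.

[Neum–51] B. H. Neumann, *Groups with finite classes of conjugate elements*, Proc. London Math. Soc. (3) 1 (1951), 178–187.

[Prea–05] J.-P. Préaux, *Groupes à classes de conjugaison infinies : quelques exemples*, arXiv:math/0512505.

[Prea–12] J.-P. Préaux, *A survey on Seifert fibre space conjecture*, arXiv:1202.4142.

[Robi–96] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[Scot–83] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983), 401–487.

[Stre–77] R. Strebel, *A remark on subgroups of infinite index in Poincaré duality groups*, Comment. Math. Helv. 52 (1977), 317–324.
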